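\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kkk}{[\kappa]^{\omega}}
\newcommand{\hth}{[H_\theta]^{\omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the structure theorem for stationary sets\footnote{2020 AMS
subject classification 03E05, 03E65}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of the Feng--Jech--Zapletal structure theorem for
stationary subsets of $\kkk$, directly from the Strong Reflection
Principle. It uses no forcing, no saturation and no weak reflection.
\end{abstract}

\section{Introduction}

We study the structure theorem of Feng, Jech and Zapletal
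\cite[Theorem 6.5]{FJZ}. Under the Strong Reflection Principle (SRP), it
attaches to each stationary $S\subset\kkk$ an essentially unique
stationary $A_S\subset\omega_1$. Almost all of $S$ lies above $A_S$, and
almost every countable set above $A_S$ can be enlarged to a member of $S$,
within any prescribed club, without adding countable ordinals. The proof
in \cite{FJZ} combines two lines of argument:
$$\begin{array}{l}
\text{SRP}\ \to\ NS_{\omega_1}\text{ is saturated}\ \to\
 A_S\text{ exists as a Boolean sum}\\[5pt]
\text{SRP}\ \to\ \text{weak reflection}\ \to\
 \text{stationary--set--preserving}=\text{semiproper}\\
\phantom{\text{SRP}\ \to\ \text{weak reflection}}\ \to\
 \text{projective stationary}=\text{spanning}
\end{array}$$
$$\text{Fig. 1.1}$$
The last arrow requires an analysis of the forcing that adds an
$\omega_1$--chain in $S$, and the second line must then be relativized to
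$A_S$.

We replace all of this by one lemma: under SRP, if a set $T$ is closed
under $\omega_1$--extensions, then for almost all $x$ the ordinal
$x\cap\omega_1$ decides whether $x\in T$. The theorem follows when we take
for $T$ the set of those $x$ that {\sl cannot} be enlarged in the required
way. The proof occupies Sections 3 and 4 and assumes only the basic
properties of the club filter. Section 5 is not needed for it. There we
recover the collapse of the six classes of stationary sets considered in
\cite{FJZ} to two, and show that the instances of SRP that we use are
equivalent to the structure theorem.

The argument owes much to earlier work. SRP and its implication of
saturation are due to Todor\v cevi\'c (see \cite{Be}), the form of SRP used
here to Feng and Jech \cite{FJ}, and the step from weak reflection to
semiproperness to Foreman, Magidor and Shelah \cite{FMSh}. The set
$\hat T\cup T^\bot$ of Section 3 comes from Todor\v cevi\'c's formulation
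of SRP. Both this set and the comparison of a model with a member of a
chain appear in the proofs of \cite[Theorem 1.2]{FJ} and
\cite[Theorem 5.3]{FJZ}, which are the closest arguments we know. There the
set is shown to be large by a computation with Skolem hulls; we use
instead the case distinction behind \cite[Example 2.4]{FJ}. Closure under
$\omega_1$--extensions is familiar from Shelah's semistationary sets
\cite{S} (see also \cite{C}). Our contribution is to apply the reflection
argument to $S^\bot$ rather than to $S$, which produces $A_S$ and the
extensions at the same time, and to let the uniqueness of $A_S$ take care
of all larger spaces.

\section{Definitions}

The letters $X$ and $Y$ stand for sets that include $\omega_1$. Discarding
a nonstationary set, we let $[X]^\omega$ consist of the countable
$x\subset X$ for which
$$\delta_x=x\cap\omega_1$$
is an infinite ordinal. ``Almost all'' means ``all members of some club'',
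and $S\equiv S'$ means that the symmetric difference of $S$ and $S'$ is
nonstationary.

We use the following standard facts (see \cite{J}). The club filter on
$[X]^\omega$ is normal. Each club includes a club of the form $C_F$, the
set of all $x$ closed under an operation $F:X^{<\omega}\to X$. If
$X\subset Y$, the {\sl liftings} of $S\subset[X]^\omega$ and of
$A\subset\omega_1$ to $Y$ are
$$\hat S=\{y\in[Y]^\omega\mid y\cap X\in S\},\qquad
  \hat A=\{y\in[Y]^\omega\mid \delta_y\in A\},$$
and a set is stationary exactly when its lifting is. Thus a property holds
of almost all $x\in[X]^\omega$ if and only if it holds of $y\cap X$ for
almost all $y\in[Y]^\omega$.

By $\theta$ we always mean a regular cardinal $\geq\omega_2$, and
$N\prec H_\theta$ means that $N$ is a countable elementary submodel of
$(H_\theta,\in)$. Such $N$ form a club. If $X\in H_\theta$, then each
operation $F$ on $X$ is an element of $H_\theta$, and
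\begin{equation}\label{closed}
F\in N\prec H_\theta\quad\text{implies}\quad N\cap X\in C_F.
\end{equation}

\begin{definition}
A set $S\subset[X]^\omega$ is {\sl stationary above} $A\subset\omega_1$ if
$S\cap\hat A$ is stationary. It is {\sl projective stationary} if this
holds whenever $A$ is stationary.
\end{definition}

\begin{definition}
An $\omega_1$--{\sl chain} is a sequence
$\langle x_\alpha\mid\alpha<\omega_1\rangle$ in $[X]^\omega$, increasing
and continuous with respect to inclusion, along which the ordinals
$\delta_{x_\alpha}$ strictly increase.
\end{definition}

\begin{definition}
For $x,y\in[X]^\omega$, we call $y$ an $\omega_1$--{\sl extension} of $x$
when $y\supset x$ and $\delta_y=\delta_x$; we allow $y=x$. A set
$T\subset[X]^\omega$ is {\sl upward closed} if it contains all
$\omega_1$--extensions of its members.
\end{definition}

\section{Strong reflection principle}

We take SRP in the form assumed in \cite{FJZ}: one can find an
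$\omega_1$--chain inside any projective stationary set.

\begin{definition}
For $S\subset[X]^\omega$ and a given $\theta$ with $X\in H_\theta$, let
$S^\bot$ be the set of all $x\in\hth$ that have no $\omega_1$--extension
$N\prec H_\theta$ with $N\cap X\in S$.
\end{definition}

Since the relation of $\omega_1$--extension is transitive, $S^\bot$ is
always upward closed.

\begin{lemma}\label{key}
Assume SRP. If $T\subset[X]^\omega$ is upward closed, then
$T\equiv\hat B$ for some $B\subset\omega_1$.
\end{lemma}

\begin{proof}
Fix $\theta$ with $X\in H_\theta$. We first check that
$\hat T\cup T^\bot$ is projective stationary in $\hth$. Let
$A\subset\omega_1$ be stationary. If $T$ is stationary above $A$, then so
is $\hat T$. Otherwise there is an operation $F$ on $X$ with
$T\cap\hat A\cap C_F=\emptyset$. By (\ref{closed}), every $x\in\hth$ with
$F\in x$ and $\delta_x\in A$ then belongs to $T^\bot$, so $T^\bot$ is
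stationary above $A$.

By SRP there is an $\omega_1$--chain
$\langle x_\alpha\mid\alpha<\omega_1\rangle$ in $\hat T\cup T^\bot$. Let
$$B=\{\alpha<\omega_1\mid x_\alpha\cap X\in T\}.$$
The limit ordinals $\alpha$ with $\delta_{x_\alpha}=\alpha$ form a club.
For almost all $N\prec H_\theta$, the ordinal $\delta_N$ is in this club
and, by normality, $x_\alpha\subset N$ for all $\alpha<\delta_N$. As the
chain is continuous, each such $N$ is an $\omega_1$--extension of
$x_{\delta_N}$.

For these $N$, if $\delta_N\in B$ then $N\cap X\in T$, because $T$ is
upward closed. If $\delta_N\notin B$ then $N\cap X\notin T$, because
$x_{\delta_N}\in T^\bot$. Hence $T\equiv\hat B$.
\end{proof}

\section{A structure theorem}

\begin{theorem}[Feng, Jech and Zapletal]\label{main}
Under SRP, for each $\kappa\geq\omega_2$ and each stationary
$S\subset\kkk$ there is a stationary $A_S\subset\omega_1$ with the
following properties.

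{\rm (i)} Almost every $x\in S$ has $\delta_x\in A_S$.

{\rm (ii)} Whenever $Y\supset\kappa$ and $C$ is a club in $[Y]^\omega$,
almost every $x\in[Y]^\omega$ with $\delta_x\in A_S$ has an
$\omega_1$--extension $y\in C$ with $y\cap\kappa\in S$.

These properties determine $A_S$ up to $\equiv$, and $S\equiv S'$ implies
$A_S\equiv A_{S'}$.
\end{theorem}

\begin{proof}
Let $\theta>\kappa$. Apply Lemma \ref{key} with $X=H_\theta$ to the upward
closed set $T=S^\bot$, and let $A_\theta=\omega_1-B$. Then for almost all
$x\in\hth$,
\begin{equation}\label{ext}
\delta_x\in A_\theta\iff x\text{ has an $\omega_1$--extension }
N\prec H_\theta\text{ with }N\cap\kappa\in S.
\end{equation}

If $x\prec H_\theta$ and $x\cap\kappa\in S$, the right side of (\ref{ext})
holds with $N=x$. So $A_\theta$ satisfies (i), and in particular it is
stationary.

Next, $A_\theta$ satisfies (ii) for all $Y\in H_\theta$. Indeed, take an
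operation $F$ on $Y$ with $C_F\subset C$. Almost every $x\in\hth$ has $F$
as an element and satisfies (\ref{ext}). If also $\delta_x\in A_\theta$,
take $N$ as in (\ref{ext}) and let $y=N\cap Y$. Then $y$ is an
$\omega_1$--extension of $x\cap Y$ with $y\cap\kappa\in S$, and $y\in C$
by (\ref{closed}).

For uniqueness, let $A$ be any set that satisfies (i), and (ii) for
$Y=\kappa$. Then for all $B\subset\omega_1$,
\begin{equation}\label{char}
S\text{ is stationary above }B\iff A\cap B\text{ is stationary}.
\end{equation}
From left to right this follows from (i). Conversely, if $A\cap B$ is
stationary and $C$ is a club in $\kkk$, then by (ii) some $x$ with
$\delta_x\in A\cap B$ has an $\omega_1$--extension $y\in S\cap C$, and
$\delta_y\in B$. Now let $S'\equiv S$, and let $A'$ have the same two
properties for $S'$. By (\ref{char}), $A\cap B$ is stationary if and only
if $A'\cap B$ is. Taking $B=A-A'$ and $B=A'-A$, we get $A\equiv A'$.

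In particular, all the sets $A_\theta$ are equivalent. Since each $Y$
belongs to some $H_\theta$, the set $A_S=A_{\kappa^+}$ satisfies (ii) for
every $Y$.
\end{proof}

Clause (ii) contains both extension statements of
\cite[Theorem 6.5]{FJZ}. The weaker one is the case $Y=\kappa$, $C=\kkk$.
The stronger one is the case where $Y$ is a cardinal $\lambda\geq\kappa$
and $C$ consists of the countable elementary submodels of a given model
$(\lambda,\dots)$ in a countable language. By (\ref{char}), our $A_S$ is
equivalent to the set constructed in \cite[Corollary 6.3]{FJZ}. Uniqueness
has to be understood with respect to the stronger statement:

\begin{example}
Let $A\subset\omega_1$ be stationary and costationary, and let $S$ consist
of the $x\in[\omega_2]^\omega$ such that $\delta_x\in A$ or $x$ has a
largest element. Then $S\equiv\hat A$, and so $A_S\equiv A$. But every $x$
has an $\omega_1$--extension $x\cup\{\gamma\}$ in $S$, for $\gamma$ large
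enough. Thus $\omega_1$ also satisfies (i) and the weaker form of (ii).
\end{example}

\section{Classes of stationary sets}

We recall the remaining classes from \cite{FJZ}. Let $U\subset\kkk$. We
call $U$ a {\sl local club} if $[Z]^\omega-U$ is nonstationary in
$[Z]^\omega$ for a club of $Z\in[\kappa]^{\aleph_1}$. It is {\sl full} if
each stationary subset of $\omega_1$ has a stationary subset above which
$\kkk-U$ is not stationary. It is {\sl reflective} if its intersection
with each club contains an $\omega_1$--chain. Finally, it is
{\sl spanning} if clause (ii) of Theorem \ref{main} holds for all
cardinals $Y\geq\kappa$, with $U$ and $\omega_1$ in place of $S$ and $A_S$.

We need one more standard fact: for each club in $[\kappa]^{\aleph_1}$
there is an operation $F$ on $\kappa$ such that every $Z\supset\omega_1$
of size $\aleph_1$ that is closed under $F$ belongs to the club.

\begin{corollary}[\cite{FJZ}]
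Assume SRP, and let $\kappa\geq\omega_2$ and $U\subset\kkk$.

{\rm (a)} $U$ contains a club $\iff$ $U$ is full $\iff$ $U$ is a local
club.

{\rm (b)} $U$ is projective stationary $\iff$ $U$ is spanning $\iff$ $U$
is reflective.
\end{corollary}

\begin{proof}
(a) A set that includes some $C_F$ is clearly full and a local club. So
suppose that $S=\kkk-U$ is stationary. By (\ref{char}), $S$ is stationary
above each stationary subset of $A_S$. Hence $U$ is not full, and the set
$E=S\cup\{x\mid\delta_x\notin A_S\}$ is projective stationary.

Given an operation $F$ on $\kappa$, take an $\omega_1$--chain
$\langle x_\alpha\mid\alpha<\omega_1\rangle$ in $E\cap C_F$. Its union $Z$
has size $\aleph_1$, includes $\omega_1$ and is closed under $F$. The
$x_\alpha$ form a club in $[Z]^\omega$, and $x_\alpha\in S$ whenever
$\delta_{x_\alpha}\in A_S$. So $S\cap[Z]^\omega$ is stationary in
$[Z]^\omega$. As $F$ was arbitrary, $U$ is not a local club.

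(b) If $U$ is spanning or reflective, then for each club $C$ the set
$\{\delta_y\mid y\in U\cap C\}$ contains a club, so $U$ is projective
stationary. Conversely, let $U$ be projective stationary. Its intersection
with any club is projective stationary too, so $U$ is reflective by SRP.
By (i), $\omega_1-A_U$ is nonstationary, so $U$ is spanning by (ii).
\end{proof}

We conclude by showing that our proof of the structure theorem uses no
more of SRP than is necessary.

\begin{theorem}
The following are equivalent in ZFC.

{\rm (a)} Every upward closed projective stationary set contains an
$\omega_1$--chain.

{\rm (b)} Every upward closed set is equivalent to the lifting of a subset
of $\omega_1$.

{\rm (c)} The conclusion of Theorem \ref{main} holds for all
$\kappa\geq\omega_2$ and all stationary $S\subset\kkk$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{key} applies SRP only to $\hat T\cup T^\bot$,
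which is upward closed, so (a) implies (b). The proof of Theorem
\ref{main} shows that (b) implies (c).

Assume (c), and let $T\subset[X]^\omega$ be upward closed and projective
stationary. We show that $T$ contains a club, and hence an
$\omega_1$--chain. After lifting $T$ and applying a bijection that is the
identity on $\omega_1$, we may assume that $X$ is a cardinal
$\kappa\geq\omega_2$. Suppose that $S=\kkk-T$ is stationary. As $T$ is
stationary above $A_S$, clause (ii) gives a member of $T$ with an
$\omega_1$--extension in $S$. This is impossible, since $T$ is upward
closed.
\end{proof}

\end{document}
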